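# RATIONAL SURFACES WITH FINITELY MANY NEGATIVE CURVES MODULO AUTOMORPHISMS

Claude

*Autonomous unpublished manuscript*

## Introduction

A negative curve on a nonsingular projective surface is an irreducible curve of negative self-intersection. A rational surface may contain infinitely many of them, and in general no group accounts for this. Coble [Co] found a remarkable exception: on the blow-up of the ten nodes of a general rational plane sextic, the negative curves fall into finitely many orbits of the automorphism group. Dolgachev and Zhang [DZ] raised the problem of classifying the rational surfaces with finitely many smooth rational negative curves modulo automorphisms, and studied Coble surfaces with this problem in view.

The known explanations of such finiteness all involve the canonical class. For K3 surfaces it follows from the Torelli theorem [St]. Totaro [To] extended it to klt Calabi–Yau pairs by proving the Morrison–Kawamata cone conjecture in dimension two: the automorphism group acts on the effective nef cone with a rational polyhedral fundamental domain. There are versions for Looijenga pairs [Li] and for generalised Calabi–Yau pairs [LSX]. In all these cases $-K$ is pseudo-effective.

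Two results point towards a converse. A complex rational surface whose automorphism group has finite index in an infinite Weyl group $W_n$ is a Halphen or a Coble surface [CD]. And if a rational surface has an automorphism of zero entropy acting with infinite order on the Picard group, then it blows down equivariantly to a Halphen surface [Gi]; the blow-down may be necessary [Ha]. On the other hand, Bedford and Kim [BK] and Lesieutre [Le] constructed automorphisms of positive entropy with no invariant anti-pluricanonical curve. To my knowledge, no finiteness of negative curves is known on their surfaces.

This leaves a basic question about the problem of Dolgachev and Zhang. Suppose that a rational surface has infinitely many negative curves, but finitely many modulo automorphisms. Must $-K$ become pseudo-effective after an equivariant birational change of model? In other words, does the conclusion of the cone conjecture always come from a Calabi–Yau structure?

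We show that it does not, and that the exceptions form families of arbitrarily large dimension and Picard number. Let $m\ge2$, and let $z=(z_1,\dots,z_m)$ be nonzero scalars with distinct squares. In §2 we define a surface $X(z)$ by blowing up $m+12$ points, some infinitely near, lying over a conic and two of its chords.

**Theorem.** *The rational surface $X=X(z)$, of Picard number $m+13$, has the following properties.*

1. *Its negative curves are twelve smooth rational curves $D_1,\dots,D_{12}$ with $D_i^2\le-2$, and infinitely many $(-1)$-curves. They form finitely many orbits under $\mathrm{Aut}(X)$. The $D_i$ are the only curves with finite orbit.*
2. *$\mathrm{Aut}(X)$ has a rational polyhedral fundamental domain on the effective nef cone, and every nef divisor is semiample.*
3. *$\mathrm{Aut}(X)$ is commensurable with the free product of $m$ groups of order $2$. Every element of infinite order has positive entropy.*
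4. *No element of infinite order preserves a nonzero rational pluricanonical form, even up to a scalar. No such element is birationally conjugate to an automorphism of a nonsingular projective surface with $-K$ pseudo-effective.*

*Each isomorphism class occurs for only finitely many points $z\in\mathbb P^{m-1}$.*

No generality assumption is needed. For instance, $z=(1,2,\dots,m)$ gives examples defined over $\mathbb Q$. By the last assertion of (1), the surfaces admit no equivariant blow-down to a nonsingular surface, so the growth of the Picard number is not caused by superfluous blow-ups. Over $\mathbb C$ they are Morrison–Kawamata dream spaces in the sense of [CLLZ].

We do not obtain a complete classification. The theorem shows that any classification must contain an unbounded class unrelated to Calabi–Yau pairs.

The proof uses no Torelli theorem. The canonical class and $m+12$ visible curves cut out a simplicial cone. Thirteen of its edges lie in the closed positive cone, and the other $m$ are spanned by classes of square $-2$. We show that the reflections in these classes are induced by isomorphisms which only permute the $z_i$ and change their signs. The mirrors cut off the part of the simplex lying outside the positive cone. This controls the half-space $K\ge0$, and Mori's cone theorem controls the other half.

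Truncating a simplex by polar hyperplanes is a familiar device in the theory of hyperbolic reflection groups [Vi], and the reduction of degrees in §4 goes back to Noether. Free products of involutions acting on rational surfaces, with an invariant cubic, occur in work of Blanc [Bl].

The ground field $k$ is algebraically closed of characteristic different from $2$.

## 1. Preliminaries on nef cones

**1.1** Let $S$ be a nonsingular projective rational surface. A *curve* is irreducible and reduced, and a *class* is an element of $\mathrm{Pic}(S)_{\mathbb R}$. Let $\mathcal P$ be the half of the cone $x^2\ge0$ containing the ample classes. By the Hodge index theorem, two nonzero classes in $\mathcal P$ have positive product unless they are isotropic and proportional. In particular, a class in $\mathcal P$ is nef if it is nonnegative on all negative curves.

We write $\mathrm{Nef}^e(S)$ for the cone of nef classes represented by effective $\mathbb R$-divisors. An automorphism has *positive entropy* if its spectral radius on $\mathrm{Pic}(S)$ exceeds $1$.

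**1.2 Lemma.** *Let $x\ne0$ be a nef class. Suppose that either $x^2>0$, or $x=\sum\lambda_iC_i$ with all $\lambda_i>0$, where the curves $C_i$ span $x^\perp$. Then, near $x$, the nef cone is defined by finitely many inequalities $y\cdot C\ge0$ with $C$ a curve.*

*Proof.* An effective divisor is nef if it is nonnegative on its own components.

If $x^2>0$, then $x$ is interior to the effective cone. So all nearby classes are positive combinations of a fixed finite set of curves, and the assertion follows.

In the second case choose a curve $C_0$ with $x\cdot C_0>0$. A class $y$ near $x$ can be written as $\mu_0C_0+\sum\mu_iC_i$ with $\mu_i>0$ for $i\neq0$. If $y$ is nonnegative on $C_0$ and on all $C_i$, then $\mu_0=(x\cdot y)/(x\cdot C_0)\ge0$. Hence $y$ is nef. ∎

**1.3 Lemma.** *A nef class $x$ with $x^2=0$ and $K_S\cdot x<0$ is a positive multiple of the fibre class of a $\mathbb P^1$-fibration. In particular it satisfies the hypothesis of Lemma 1.2.*

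*Proof.* Choose an ample $A$ and $\varepsilon>0$ with $(K_S+\varepsilon A)\cdot x<0$. By the cone theorem [KM, 1.24 and 1.28], $x$ is the sum of a pseudo-effective class and a positive multiple of a $K_S$-negative extremal curve $C$. Then $x\cdot C=0$.

If $C$ is a $(-1)$-curve, contract it and use induction. Otherwise $C$ is a fibre of a ruling, and $x$ is proportional to $C$.

For the last assertion, the components of the singular fibres, together with one smooth fibre, span $x^\perp$. ∎

**1.4** We use the following result of Looijenga [Lo, 4.1 and 4.14]. Let a group $G$ of automorphisms of a lattice preserve an open convex cone $A$ containing no line. Let $A^+$ be the convex hull of the rational points of $\overline A$. If $A\subset G\Pi$ for a polyhedral cone $\Pi\subset A^+$, then $G$ has a rational polyhedral fundamental domain on $A^+$.

**1.5** A finite set $\Sigma$ of curves with negative definite intersection matrix is called *rational* if $H^1(\mathcal O_Y)=0$ for every effective divisor $Y$ supported on it. This property passes to subsets and to total transforms under blow-ups.

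By Artin [Ar1, Ar2], a connected $\Sigma$ is rational if and only if its fundamental cycle has arithmetic genus $0$. A rational $\Sigma$ can be contracted to a normal $\mathbb Q$-factorial projective surface. By the Nakai–Moishezon criterion, a nef divisor of positive square is therefore semiample if the curves orthogonal to it form a rational set.

Since $S$ is rational, we also have $h^1(\mathcal O_Y)=h^0(K_S+Y)$ [DZ, 1.2].

## 2. The surfaces

**2.1** Let $\xi,\eta$ be affine coordinates on $\mathbb P^2$, and let $L$ be the line at infinity, with coordinate $t=\eta/\xi$. Let $P_0,P_1\in L$ be the points $t=0,\infty$, and let $P_2$ be the origin. Fix $m\ge2$ and $z_1,\dots,z_m\in k^*$ with $z_i\ne\pm z_j$ for $i\ne j$. Put
$$\ell:\ \eta=0,\qquad Q:\ \xi\eta=\eta-z_1\xi .$$
The conic $Q$ is smooth and passes through $P_0,P_1,P_2$. Its tangent at $P_2$ meets $L$ at $t=z_1$.

The surface $X=X(z)$ is obtained by blowing up the following points. The letters denote the classes of the total exceptional divisors.

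- $P_0$ and two successive infinitely near points on $\ell$: classes $a_1,a_2,a_3$.
- $P_1$ and five successive infinitely near points on $Q$: classes $b_1,\dots,b_6$.
- $P_2$ and the next infinitely near point on $Q$: classes $c_1,c_2$.
- The intersection of the first two exceptional curves over $P_1$, and then the point where the new exceptional curve meets the first of those two: classes $g_1,g_2$.
- The points $t=z_2,\dots,z_m$ of $L$: classes $e_2,\dots,e_m$.

Together with the class $h$ of a line, these classes identify all the lattices $\mathrm{Pic}(X(z))$ with one lattice $\Lambda$ of rank $m+13$. Write $K=K_X$, $a=\sum a_i$ and $b=\sum b_i$. The *degree* of a class is its product with $h$. We identify a negative curve with its class.

**2.2** The surface $X$ contains the following smooth rational curves:
$$\begin{aligned}
D_1&=b_5-b_6,& D_7&=a_1-a_2,\\
D_2&=b_4-b_5,& D_8&=2h-a_1-b-c_1-c_2,\\
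D_3&=b_3-b_4,& D_9&=h-a-c_1,\\
D_4&=b_2-b_3-g_1,& D_{10}&=a_2-a_3,\\
D_5&=b_1-b_2-g_1-g_2,& D_{11}&=c_1-c_2,\\
D_6&=h-a_1-b_1-e_2-\dots-e_m,\qquad& D_{12}&=g_1-g_2.
\end{aligned}$$
Here $D_6,D_8,D_9$ are the proper transforms of $L,Q,\ell$. Their union has three connected components:

- the chain $D_1,D_2,D_3,D_4,D_{12}$, with self-intersections $-2,-2,-2,-3,-2$;
- the chain $D_9,D_{11}$, with self-intersections $-3,-2$;
- the chain $D_5,D_6,D_7$, with self-intersections $-4,-m,-2$, together with the $(-5)$-curve $D_8$ and the $(-2)$-curve $D_{10}$, both attached to $D_7$.

**2.3** Define $m$ classes
$$\begin{aligned}
\alpha_0&=6h-2a-4b_1-2b_2-b_3-b_4-b_5-b_6-g_1-g_2,\\
\alpha_1&=h-c_1-c_2-e_2,\\
\alpha_i&=e_i-e_{i+1}\qquad(2\le i\le m-1).
\end{aligned}$$
They are linearly independent, have square $-2$, and are orthogonal to $K$ and to all $D_j$. The nonzero products between distinct ones are
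$$\alpha_0\cdot\alpha_1=6,\qquad \alpha_i\cdot\alpha_{i+1}=1\quad(i\ge1).$$
A subset of the $\alpha_i$ spans a negative definite lattice unless it contains both $\alpha_0$ and $\alpha_1$. In that case its span contains a class of positive square. So the span is always nondegenerate.

Let $s_i(x)=x+(x\cdot\alpha_i)\alpha_i$, and let $W\subset O(\Lambda)$ be the group generated by the $s_i$. It fixes $K$ and each $D_j$.

By the standard theory of reflection groups [Vi], $W$ is the Coxeter group whose diagram is a chain with first edge labelled $\infty$ and all other edges labelled $3$. Thus $s_1,\dots,s_{m-1}$ generate a symmetric group $\mathfrak S_m$. The only further relations say that $s_0$ is an involution commuting with $s_2,\dots,s_{m-1}$. Hence
$$W\cong(\mathbb Z/2*\dots*\mathbb Z/2)\rtimes\mathfrak S_m,\tag{2.1}$$
with $m$ free factors.

The element $s_0s_1$ has eigenvalues $17\pm12\sqrt2$ on the plane spanned by $\alpha_0,\alpha_1$. So a class with finite orbit under $s_0s_1$ is orthogonal to $\alpha_0$ and $\alpha_1$.

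## 3. Realization of the reflections

**3.1 Proposition.** *For every $w\in W$ and every $z$, there is an isomorphism $X(z)\to X(z')$ inducing $w$ on $\Lambda$, where $z'$ is obtained from $z$ by a permutation and changes of sign.*

It suffices to treat the generators. For $i\ge2$, the reflection $s_i$ is induced by exchanging the labels of $z_i$ and $z_{i+1}$. We treat $s_1$ in 3.2 and $s_0$ in 3.3 and 3.4.

**3.2** Consider the quadratic transformation
$$\tau(\xi:\eta:\zeta)=\big(\xi(\eta-z_2\xi):\eta(\eta-z_2\xi):\zeta(\eta-z_1\xi)\big).$$
Its base points are the centres of $c_1,c_2,e_2$. Its inverse is given by the same formula with $z_1$ and $z_2$ exchanged. It restricts to an automorphism of the complement of the lines $\eta=z_1\xi$ and $\eta=z_2\xi$, fixes $L$ pointwise, and preserves $\ell$.

In the coordinates $(t,\xi)$ it is
$$(t,\xi)\mapsto\Big(t,\ \xi\,\frac{t-z_2}{t-z_1}\Big),$$
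while $Q$ is the curve $\xi=(t-z_1)/t$. So $\tau$ carries $Q$ to the conic with parameter $z_2$. Therefore $\tau$ lifts to an isomorphism
$$X(z_1,z_2,z_3,\dots)\to X(z_2,z_1,z_3,\dots),$$
which induces the reflection in $h-c_1-c_2-e_2=\alpha_1$.

**3.3** Let $X_0$ be the surface obtained by omitting the blow-ups $e_2,\dots,e_m$. It has Picard number $14$. We keep the names $D_i$ on $X_0$, where $D_6$ is now a $(-1)$-curve. Let $T=h-b_1-b_2$ be the proper transform of the tangent to $Q$ at $P_1$, and put $\psi=\alpha_0+g_1+g_2$.

The class $\psi$ is represented by
$$F_1=2D_6+2D_7+D_8+D_9+D_{10}+2D_{11}+3c_2+T,$$
and is orthogonal to each component of $F_1$. So $\psi$ is nef. Since $\psi^2=0$ and $K_{X_0}\cdot\psi=-2$, it is the fibre class of a $\mathbb P^1$-fibration.

The curve $D_4$ is a section, $D_5$ is a bisection, and the other $D_i$ lie in fibres. The disjoint curves $T,D_3,D_{12}$ all meet $D_4$, so they lie in three different fibres $F_1,F_2,F_3$.

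The fibre $F_2$ contains $D_1,D_2,D_3$, and $F_3$ contains $D_{12},g_2$. These two sets are negative definite, so each of the two fibres has a further component. As $14=2+7+3+2$, each has exactly one further component, and there are no other singular fibres. Call the extra components $R\subset F_2$ and $g'\subset F_3$.

The curve $R$ must be a $(-1)$-curve. It meets $D_2$, since attaching it to an end of the chain $D_1,D_2,D_3$ would give a negative definite configuration. Thus
$$F_2=D_1+2D_2+D_3+2R,\qquad R=3h-a-2b_1-b_2-b_3-b_4.\tag{3.1}$$

The bisection $D_5$ meets $F_1$ only in $D_6$ and $F_2$ only in $R$, and both are double components. These give the two ramification points of $D_5\to\mathbb P^1$. Since the characteristic is not $2$, the curve $D_5$ meets $F_3$ transversally at two distinct points. One is on $g_2$ and the other is on $g'$. It follows that
$$F_3=g_2+D_{12}+g',\qquad g'=\psi-g_1,\qquad g'-g_2=\alpha_0 .$$
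In particular $g'$ is a $(-1)$-curve disjoint from $g_2$.

**3.4** Contract, in the order written, the curves
$$c_2,\ D_{11},\ D_6,\ D_7,\ D_{10},\ D_8,\ D_9;\qquad R,\ D_2,\ D_1;\qquad g_2,\ g'.$$
Each is a $(-1)$-curve when its turn comes, and none meets $D_4$. We arrive at the ruled surface $\mathbf F_3$, with negative section $D_4$ disjoint from the image of $D_5$.

The complement of $D_4$ is the total space of a line bundle on $\mathbb P^1$. If $y_1,y_2$ are the two points of the bisection on a fibre, the formula $y\mapsto y_1+y_2-y$ defines an involution $\sigma$ of $\mathbf F_3$. It preserves $D_4$, the bisection, and every fibre.

The involution lifts through all the blow-ups leading back to $X_0$:

- The centres producing $D_9,D_8,D_{10},D_7,D_6$ and $D_1,D_2,R$ are fixed. At each stage the centre is the only point of the bisection in its fibre.
- The centres producing $D_{11}$ and $c_2$ are fixed. Each is the only common point of two invariant curves.
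- The centres producing $g_2$ and $g'$ are exchanged.

So $\sigma$ acts on $X_0$. It exchanges $g_2$ and $g'$, and preserves $D_4$ and all other components of fibres. These curves span $\mathrm{Pic}(X_0)_{\mathbb Q}$, so $\sigma$ induces the reflection in $\alpha_0$.

Finally, $\sigma$ preserves $D_6$ and fixes its intersections with $D_7$ and $D_5$, which are the points $t=0,\infty$. Hence it acts on $D_6$ by $t\mapsto\varepsilon t$ with $\varepsilon=\pm1$. It lifts to an isomorphism
$$X(z_1,z_2,\dots,z_m)\to X(z_1,\varepsilon z_2,\dots,\varepsilon z_m)$$
inducing $s_0$. This proves Proposition 3.1. ∎

**3.5 Corollary.** *The group $\mathrm{Aut}(X)$ acts faithfully on $\Lambda$ and contains a subgroup of finite index of $W$.*

*Proof.* An automorphism acting trivially on $\Lambda$ comes from a projective transformation preserving $Q$ and fixing $P_0,P_1,P_2$. It is the identity on $Q$, hence on the plane.

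There are only finitely many $z'$ in Proposition 3.1. If $w_1$ and $w_2$ lead to the same $z'$, then $w_1^{-1}w_2$ is induced by an automorphism of $X(z)$. ∎

## 4. Curves with negative self-intersection

**4.1** Let $Z$ be the blow-up of the plane at the ten centres of $a_i,b_i,e_2$, and let $\pi:X\to Z$ be the natural morphism. We regard $\mathrm{Pic}(Z)$ as a sublattice of $\Lambda$, so that
$$K=K_Z+c_1+c_2+g_1+g_2+e_3+\dots+e_m.\tag{4.1}$$

The images $\bar D_1,\dots,\bar D_9$ on $Z$ form a chain, and $\bar D_{10}$ is attached to $\bar D_7$. All are $(-2)$-curves except $\bar D_8$, which is a $(-3)$-curve. Put
$$\rho_8=\bar D_8+K_Z,\qquad \rho_i=\bar D_i\quad(i\ne8).$$
Since $K_Z^2=-1$, these ten classes lie in $K_Z^\perp$ and have the intersection matrix of the simple roots of $E_{10}$. Let $\omega_1,\dots,\omega_{10}\in K_Z^\perp\subset\mathrm{Pic}(Z)$ be the dual basis. Thus $\omega_i\cdot\bar D_j=\delta_{ij}$.

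We have $\omega_1=b_6-K_Z$. This is an isotropic class of degree $3$, which we denote by $\delta$. The class $5\delta$ is represented by
$$\Phi=\bar D_2+2\bar D_3+3\bar D_4+4\bar D_5+5\bar D_6+6\bar D_7+4\bar D_8+2\bar D_9+3\bar D_{10}+4b_6.\tag{4.2}$$
Equivalently, $\delta$ is the combination of $\rho_2,\dots,\rho_{10}$ with the first nine of these coefficients.

For $i\ge2$ this gives $\omega_i\cdot\delta>0$. Also $\omega_i^2>0$, because deleting the $i$-th vertex of the diagram leaves a Dynkin diagram of finite type. Hence all $\omega_i$ lie in $\mathcal P$.

**4.2** Introduce three more classes in $\mathcal P$:
$$\begin{aligned}
H&=\omega_8-K_Z=18h-6a-5b-7e_2,& H^2&=17,\\
N_1&=4h-a-b-2e_2-c_1,& N_1^2&=2,\\
N_2&=9h-3a-4b_1-3b_2-2(b_3+b_4+b_5+b_6)-2e_2-g_1,\quad& N_2^2&=8.
\end{aligned}$$
Let
$$\mathcal E=\{D_1,\dots,D_{12},\ c_2,\ g_2,\ e_3,\dots,e_m\}.$$
Direct substitution shows that the two rows below are dual bases of $\Lambda_{\mathbb R}$:
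$$\begin{array}{ccccccc}
K& D_i\ (i\le10)& D_{11}& D_{12}& g_2& c_2& e_j\ (j\ge3)\\
H& \omega_i& N_1& N_2& \alpha_0& \alpha_1& e_2-e_j.
\end{array}\tag{4.3}$$
In particular the curves of $\mathcal E$ are linearly independent and orthogonal to $H$. So their intersection matrix is negative definite.

Let $U\subset\mathcal P$ be the cone generated by $H,\omega_1,\dots,\omega_{10},N_1,N_2$. Let $V$ be the cone generated by $\alpha_0$, $\alpha_1$ and the $e_2-e_j$. Every element of $V$ is a nonnegative combination of the $\alpha_i$.

Each generator of $U$ has positive product with $\alpha_0$, $\alpha_1$ and $e_2$. For $H$, $N_1$ and $N_2$ the three products are
$$(22,11,7),\qquad(8,1,2),\qquad(5,7,2).$$
For $\omega_i$ they equal its products with $\psi$, $h-e_2$ and $e_2-K_Z$. These are isotropic classes in $\mathcal P$, none proportional to $\delta$. Since $U$ is orthogonal to $e_j$ for $j\ge3$, we conclude that
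$$u\cdot v>0\quad\text{for all nonzero }u\in U,\ v\in V.\tag{4.4}$$

Call a class $x$ *reduced* if $x\cdot\alpha_i\ge0$ for all $i$. The next lemma is the main point of the paper.

**4.3 Lemma.** *Let $x$ be a reduced class which is nonnegative on $K$ and on all curves of $\mathcal E$. Then $x=u+v$ with $u\in U$ and $v\in V$, and $x^2\ge0$. If $x^2=0$, then $x$ is a multiple of $\delta$.*

*Proof.* The decomposition follows from (4.3). We have
$$x^2=u^2+u\cdot v+x\cdot v,$$
and all three terms are nonnegative.

Suppose $x^2=0$. By (4.4), either $u=0$ or $v=0$. If $v=0$, then $x$ is an isotropic element of $U$, hence a multiple of $\delta$. If $u=0$, write $x=\sum\lambda_i\alpha_i$ with $\lambda_i\ge0$. Then $x$ is orthogonal to every $\alpha_i$ with $\lambda_i>0$. The span of these $\alpha_i$ is nondegenerate by 2.3, so $x=0$. ∎

**4.4** If the degree attains a minimum on a $W$-orbit, then the orbit contains a reduced class. Indeed, take a class $x$ of minimal degree, and permute $e_2,\dots,e_m$ so that $x\cdot e_2\ge\dots\ge x\cdot e_m$. This does not change the degree, and gives $x\cdot\alpha_i\ge0$ for $i\ge2$. Since $\alpha_0$ and $\alpha_1$ have positive degree, minimality gives the other two inequalities.

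**4.5 Theorem.** *Every negative curve on $X(z)$ is one of the $D_i$ or a $(-1)$-curve. The nef cone and the set of classes of $(-1)$-curves are independent of $z$ and invariant under $W$. There are infinitely many $(-1)$-curves.*

*Proof.* By adjunction, a negative curve $C$ with $K\cdot C<0$ is a $(-1)$-curve. Suppose that $C$ is negative, $K\cdot C\ge0$, and $C$ is none of the $D_i$.

By Proposition 3.1, every class in the orbit $WC$ is the class of a curve on some $X(z')$. So the degrees in this orbit are nonnegative integers. By 4.4 we may assume, after changing $z$, that the class of $C$ is reduced.

The curve $C$ is still none of the $D_i$, and it is not a $(-1)$-curve. Hence it is nonnegative on $\mathcal E$. Lemma 4.3 gives $C^2\ge0$, a contradiction.

By Riemann–Roch, the class of a $(-1)$-curve on $X(z')$ is effective on $X(z)$. Therefore a nef class on $X(z)$ is nonnegative on all negative curves of $X(z')$, and so is nef there. Thus the nef cones coincide, and Proposition 3.1 shows that this common cone is $W$-invariant.

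The negative curves span exactly the extremal rays of negative square of the dual cone. So the classes of $(-1)$-curves are also independent of $z$ and are permuted by $W$. The orbit of $e_2$ is infinite by 2.3, since $e_2\cdot\alpha_1=1$. ∎

## 5. The nef cone and the automorphism group

**5.1** The components of $\pi^*\Phi$ are $b_6$ and all the curves of $\mathcal E$ other than $D_1$. They are orthogonal to $\delta$, so $\delta$ is nef. There are $m+12$ of them, and they are linearly independent because $H\cdot b_6=5\ne0$. Hence they span $\delta^\perp$.

Let $\mathcal C$ be the cone of reduced nef classes.

**5.2 Proposition.** *The cone $\mathcal C$ is rational polyhedral, and $\mathrm{Nef}^e(X)=W\mathcal C$. Every rational nef class lies in $W\mathcal C$.*

*Proof.* Let $x\in\mathcal C$ be nonzero. By Lemmas 1.3 and 4.3, one of the following holds:

- $x^2>0$;
- $x$ is a multiple of the fibre class of a $\mathbb P^1$-fibration;
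- $x$ is a multiple of $\delta$.

In each case $x$ is effective and Lemma 1.2 applies.

The slice $\mathcal C\cap\{h\cdot x=1\}$ is compact, so finitely many of the resulting neighbourhoods cover it. Let $\mathcal C'\supset\mathcal C$ be the rational polyhedral cone defined by all their inequalities, by $h\cdot x\ge0$, and by $x\cdot\alpha_i\ge0$. The slice of $\mathcal C$ is open and closed in the convex slice of $\mathcal C'$. Therefore $\mathcal C=\mathcal C'$.

Now let $x$ be nef. If $x$ is rational, the degree attains a minimum on $Wx$. The same holds if $x^2>0$. Indeed, $h\cdot wx=w^{-1}h\cdot x$, and only finitely many integral classes of square $1$ have bounded product with $x$. In both cases $x\in W\mathcal C$ by 4.4.

Finally, suppose that $x\neq0$ is nef, effective and isotropic. Then it spans the radical of the rational subspace generated by the components of an effective representative. So it is proportional to a rational class. ∎

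**5.3 Theorem.** *The group $\mathrm{Aut}(X)$ has a rational polyhedral fundamental domain on $\mathrm{Nef}^e(X)$ and finitely many orbits of negative curves. It is commensurable with $W$. Only finitely many points $z'\in\mathbb P^{m-1}$ satisfy $X(z')\cong X(z)$.*

*Proof.* By Proposition 5.2, $\mathrm{Nef}^e(X)$ is the convex hull of the rational nef classes. By Corollary 3.5, it is covered by the $\mathrm{Aut}(X)$-translates of finitely many cones $w\mathcal C$. Applying 1.4 to the convex hull of these cones gives the fundamental domain.

Let $C$ be a negative curve. The orthogonal projection of the ample cone to $C^\perp$ is an open subset of $C^\perp$ consisting of nef classes of positive square. It is covered by countably many cones $w\mathcal C$, so $C^\perp$ contains a facet of one of them. Since $\mathcal C$ has finitely many facets, there are finitely many $W$-orbits of negative curves. Corollary 3.5 gives the same for $\mathrm{Aut}(X)$.

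Let $\Gamma\subset O(\Lambda)$ be the stabilizer of the nef cone. It acts discretely and faithfully on the hyperbolic space associated with $\mathcal P$, in which $\mathcal C$ defines a polytope of finite volume. Since the $W$-translates of this polytope cover the ample region, $W$ has finite index in $\Gamma$. By Corollary 3.5, so does $\mathrm{Aut}(X)$.

An isomorphism $X(z)\to X(z')$ induces an element of $\Gamma$. An isomorphism $X(z')\to X(z'')$ inducing the identity comes from a projective transformation fixing $P_0,P_1,P_2$ and matching the two conics. It rescales $t$, so $z''$ is proportional to $z'$. The last assertion now follows from the finiteness of $\Gamma/\mathrm{Aut}(X)$. ∎

## 6. Contractions and invariant forms

We now determine the curves orthogonal to a big nef class on which $K$ is nonnegative. This gives both semiampleness and the absence of invariant forms.

**6.1 Lemma.** *A $(-1)$-curve $C\notin\mathcal E$ has positive product with every generator of $U$, with the single exception $b_6\cdot\delta=0$. In particular all classes in $U$ are nef.*

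*Proof.* By Theorem 4.5, a negative curve on $Z$ is one of the $\bar D_i$ or a $(-1)$-curve. If $E$ is a $(-1)$-curve on $Z$, then $E-K_Z$ is a nonzero isotropic class in $\mathcal P$. Hence
$$\omega_i\cdot E=\omega_i\cdot(E-K_Z)>0\quad(i\ge2),\qquad H\cdot E=\omega_8\cdot E+1>0.$$
These classes are also positive on curves of nonnegative square. So they are positive on $\pi(C)$, and hence on $C$.

If $\delta\cdot C=0$, then $C$ is a component of $\pi^*\Phi$. Otherwise it would be orthogonal to all the components, and thus proportional to $\delta$ by 5.1. Hence $C=b_6$.

By (4.1), each of $-K_Z$, $-K_Z-c_1$ and $-K_Z-g_1$ has product at least $1$ with $C$. Now
$$N_1=(h-e_2)+(-K_Z-c_1),\qquad N_2=R+b_3+b_4+(-K_Z)+(-K_Z-g_1).$$
The class $h-e_2$ is nef, and $b_3,b_4$ are nonnegative on $C$. The curve $R$ of (3.1) is disjoint from $D_6$, so it remains a $(-1)$-curve on $X$ and $R\cdot C\ge-1$. Therefore $N_1\cdot C\ge1$ and $N_2\cdot C\ge1$.

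Nefness follows from (4.3) and Theorem 4.5. ∎

**6.2 Lemma.** *A curve orthogonal to both $\alpha_0$ and $\alpha_1$ is one of $D_1,\dots,D_{12},e_3,\dots,e_m$.*

*Proof.* After contracting $e_3,\dots,e_m$, we may assume that $m=2$. Then $K$ and the $D_i$ span the orthogonal complement of $\alpha_0,\alpha_1$. The class
$$\begin{aligned}
K^\natural=K&+\tfrac1{51}(38D_5+50D_6+62D_7+43D_8+31D_{10})\\
&+\tfrac17(D_1+2D_2+3D_3+4D_4+2D_{12})+\tfrac15(2D_9+D_{11})
\end{aligned}$$
is orthogonal to all $D_i$.

Suppose that $C$ is a curve orthogonal to $\alpha_0,\alpha_1$ and different from the $D_i$. By negative definiteness, there are $\lambda_i\ge0$ such that $C+\sum\lambda_iD_i$ is orthogonal to all $D_i$. Then
$$C+\sum\lambda_iD_i=\mu K^\natural,\qquad \mu=H\cdot C.$$
Here $\mu\ge0$ because $H$ is nef, and $\mu\ne0$ because the left side is effective and nonzero.

But $e_2$ and $s_1(e_2)=h-c_1-c_2$ are two distinct $(-1)$-curves, and each has product $-1/51$ with $K^\natural$. Both would have to equal $C$, which is absurd. ∎

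**6.3 Corollary.** *The $D_i$ are the only curves with finite orbit under $\mathrm{Aut}(X)$.*

*Proof.* The $D_i$ are permuted by $\mathrm{Aut}(X)$, by Theorem 4.5. Conversely, a curve with finite orbit has a class with finite $W$-orbit. By 2.3, every class in this orbit is orthogonal to $\alpha_0$ and $\alpha_1$. The curves $e_j$ are excluded because their orbit contains $e_2$. Now apply Lemma 6.2. ∎

**6.4 Lemma.** *Let $x\in\mathcal C$ satisfy $x^2>0$ and $K\cdot x\ge0$. Write $x=u+v$ as in Lemma 4.3. If $u$ is a positive multiple of $\delta$, every curve orthogonal to $x$ is a component of $\pi^*\Phi$. Otherwise every such curve belongs to $\mathcal E$.*

*Proof.* Write
$$v=p\alpha_0+q\alpha_1+\sum_{j\ge3}r_j(e_2-e_j).$$
If $u=0$, then $p,q>0$ by 2.3. If $u$ is a positive multiple of $\delta$, then $x\cdot D_1>0$. So the assertion holds for the $D_i$, and it remains to consider a $(-1)$-curve $C$ orthogonal to $x$.

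Let $W_x$ be the group generated by those $s_i$ with $x\cdot\alpha_i=0$. It is a finite Weyl group, since $x^\perp$ is negative definite. Choose a $(-1)$-curve $C'\in W_xC$ which is nonnegative on these $\alpha_i$. For the other indices,
$$0\le x\cdot s_i(C')=(C'\cdot\alpha_i)(x\cdot\alpha_i).$$
So the class of $C'$ is reduced. Both $C'\cdot u$ and $C'\cdot v$ are then nonnegative, and hence both vanish.

If $u\ne0$, Lemma 6.1 shows that either $C'\in\mathcal E$, or $C'=b_6$ and $u$ is a multiple of $\delta$. If $u=0$, then $C'$ is orthogonal to $\alpha_0,\alpha_1$, so $C'\in\mathcal E$ by Lemma 6.2. It remains to pass from $C'$ to $C$.

*Case $C'=c_2$.* Then $q=0$, so $u\ne0$ and
$$x\cdot\alpha_1=u\cdot\alpha_1+6p+\sum r_j>0.$$
All $s_i$ with $i\neq1$ fix $c_2$. Hence $C=C'$.

*Case $C'=g_2$ or $b_6$.* Then $p=C'\cdot v=0$, so $u\ne0$ and
$$x\cdot\alpha_0=u\cdot\alpha_0+6q>0.$$
All $s_i$ with $i\ne0$ fix $C'$. Hence $C=C'$.

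*Case $C'=e_j$ with $j\ge3$.* The generators $s_i$ can leave the set $\{e_3,\dots,e_m\}$ only by sending $e_3$ to $e_2$. So it suffices to show that $x\cdot e_2>0$. If $x\cdot e_2=0$, then all $r_j=x\cdot e_j$ vanish, because $x$ is reduced and nef. But then $x\cdot e_2=u\cdot e_2+q>0$, a contradiction. ∎

**6.5 Theorem.** *Every nef divisor on $X$ is semiample.*

*Proof.* By Propositions 3.1 and 5.2, we may assume that its class $x$ is a nonzero element of $\mathcal C$.

If $x^2=0$, then by Lemmas 1.3 and 4.3 we need only consider $\delta$. By Riemann–Roch, $\delta$ is effective. The divisor $\pi^*\Phi$ has a component of multiplicity one, so it is not five times a member of $|\delta|$. Thus $|5\delta|$ has a nonzero mobile part. This part is nef and orthogonal to $\delta$, hence proportional to $\delta$. It has square zero, so it has no base points.

Suppose $x^2>0$. By 1.5 it suffices to show that $|K+Y|$ is empty for every effective $Y$ supported on curves orthogonal to $x$. Assume $M\in|K+Y|$. Then $K\cdot x=M\cdot x\ge0$, so Lemma 6.4 applies.

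Suppose first that $Y$ is supported on $\mathcal E$, the total transform of $\bar D_1\cup\dots\cup\bar D_{10}$. The fundamental cycle of the latter configuration is
$$\bar D_1+2(\bar D_2+\dots+\bar D_7)+\bar D_8+\bar D_9+\bar D_{10}.$$
It has square $-3$ and canonical degree $1$, hence arithmetic genus $0$. So $\mathcal E$ is rational, contradicting the existence of $M$.

Otherwise $u$ is a positive multiple of $\delta$. Then $M\cdot x=K\cdot x=0$, so both $M$ and $Y$ are supported on $\pi^*\Phi$. Thus $K$ is an integral combination of the linearly independent components of $\pi^*\Phi$. However, (4.1), (4.2) and $K_Z=b_6-\delta$ show that the coefficient of $D_2$ in this combination is $-1/5$. This is again a contradiction. ∎

**6.6 Theorem.** *Let $f\in\mathrm{Aut}(X)$ have infinite order. Then $f$ has positive entropy, and $K$ is not a linear combination of the classes of $f$-periodic curves. In particular, no nonzero rational pluricanonical form $\Omega$ satisfies $f^*\Omega=\lambda\Omega$ with $\lambda\in k^*$.*

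*Proof.* By Corollary 3.5, $f$ acts on $\Lambda$ with infinite order. So it is a parabolic or a loxodromic isometry.

If it were parabolic, it would fix a nonzero integral isotropic nef class $x$. By the proof of Proposition 5.2, the negative curves orthogonal to $x$ are finite in number and span $x^\perp$. A power of $f$ would then be the identity on $x^\perp$, and hence on $\Lambda$, a contradiction. So $f$ is loxodromic, which means that it has positive entropy.

Let $\theta_+,\theta_-$ be nef eigenvectors for its spectral radius and for the inverse of that number. Put $x=\theta_++\theta_-$. Then $x^2>0$, and every class with finite $f$-orbit is orthogonal to $x$. This applies to $K$, to the $D_i$, and to all periodic curves.

Choose $w\in W$ with $wx\in\mathcal C$. Since $wx$ is orthogonal to $K$ and to all $D_i$, its component $u$ is zero by (4.3). By Lemma 6.4, $w$ maps every periodic curve into $\mathcal E$. So all periodic curves are orthogonal to $w^{-1}H$, whereas
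$$K\cdot w^{-1}H=K\cdot H=1.$$
Hence $K$ is not in their span.

If $f^*\Omega=\lambda\Omega$, the divisor of $\Omega$ is $f$-invariant and represents a positive multiple of $K$. This has just been excluded. ∎

**6.7 Corollary.** *Suppose that an automorphism of $X$ of infinite order is birationally conjugate to an automorphism $f'$ of a nonsingular projective surface $X'$. Then $-K_{X'}$ is not pseudo-effective.*

*Proof.* The dynamical degree is a birational invariant, so $f'$ has positive entropy. Suppose that $-K_{X'}$ is pseudo-effective, with Zariski decomposition $P+N$. By uniqueness, the class $P$ and the $\mathbb Q$-divisor $N$ are $f'$-invariant.

A loxodromic isometry fixes no nonzero nef class, so $P=0$. Since $X'$ is rational, $-nN$ is the divisor of a rational $n$-canonical form for some $n>0$. This form is preserved by $f'$ up to a scalar. Transporting it to $X$ contradicts Theorem 6.6. ∎

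The Theorem of the introduction now follows from (2.1), Theorems 4.5, 5.3, 6.5 and 6.6, and Corollaries 6.3 and 6.7.

**6.8 Remark.** (1) Suppose that a normal projective surface $S$ satisfies $K_S+\Delta+M\equiv0$, with $\Delta$ effective and $M$ nef. Then $-K$ is pseudo-effective on its minimal resolution, and automorphisms of $S$ lift to that resolution. So Corollary 6.7 also excludes singular Calabi–Yau pairs and generalised pairs, whatever their singularities.

(2) Every negative definite set of curves on $X$ is orthogonal to a nef divisor of positive square. By the proof of Theorem 6.5 it is rational, so it contracts to a $\mathbb Q$-factorial projective surface. Contracting the negative part of a Zariski decomposition therefore gives a minimal model for every effective $\mathbb R$-divisor. For $k=\mathbb C$, Theorems 5.3 and 6.5 then verify the characterization of Morrison–Kawamata dream spaces in [CLLZ, Theorem 1.3].
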